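\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
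\newcommand{\Ok}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[A short proof of Serre--Tate theory in Hodge type]{A short proof of Serre--Tate theory for Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shankar and Zhou proved that the formal neighbourhood of a $\mu$-ordinary point on a Shimura variety of Hodge type has a canonical lift, is a shifted subcascade, and contains a dense set of CM points. We give a short proof of their theorem from Kisin's description of the formal neighbourhood and the classical deformation theory of $p$-divisible groups. The main simplification concerns the CM points, whose density we read off from the fibres of a lift of Frobenius.
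\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k=\overline{\F}_p$, $W=W(k)$ and $L=W[1/p]$. By the work of Serre and Tate, the deformations of an ordinary abelian variety over $k$ form a formal torus over $W$; see \cite{Ka}. Every endomorphism lifts to the origin of this torus, and the torsion points, which are Zariski dense, are the lifts with complex multiplication.

The special fibre of a Shimura variety may contain no ordinary abelian variety, and one then works with the $\mu$-ordinary locus. At a $\mu$-ordinary point there can be many slopes, and the torus has to be replaced by a subspace of a space of iterated extensions, called a cascade. The purpose of this paper is to give a simple proof of the main theorem in this setting.

Let $(G,X)$ be a Shimura datum with a Hodge embedding $G\hookrightarrow\GSp(V,\psi)$, and let $p>2$ be a prime at which $G$ is unramified. Fix a level $\mathrm{K}_p\mathrm{K}^p$ with $\mathrm{K}_p$ hyperspecial and $\mathrm{K}^p$ sufficiently small, and a place of the reflex field $E$ above $p$. Let $\sS$ be Kisin's integral canonical model \cite{Ki1} at this place, and $\cA\to\sS$ its abelian scheme. For $x\in\sS(k)$, a \emph{$G$-automorphism} of $\cA_x$ is an automorphism in the isogeny category which fixes the crystalline and $\ell$-adic tensors. Lifts of $G$-automorphisms are also taken in the isogeny category.

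\begin{thm}[{Shankar--Zhou \cite[Theorem 1.1]{SZ}}]\label{main}
Let $x\in\sS(k)$ be $\mu$-ordinary, and let $\widehat U_x$ be the completion of $\sS_W$ at $x$.
\begin{enumerate}
\item There is exactly one $\tilde x\in\widehat U_x(W)$ such that every $G$-automorphism of $\cA_x$ lifts to $\cA_{\tilde x}$. It is a CM point.
\item $\widehat U_x$ is a shifted subcascade, with zero section $\tilde x$.
\item The CM points are dense in $\widehat U_x$: no proper closed formal subscheme contains them all.
\end{enumerate}
\end{thm}

In (3) the points take values in $\Ok_K$, where $K$ runs over the finite extensions of $L$. Shifted subcascades are defined in \S\ref{sec:casc}.

\subsection{Past results and related work}
The ordinary case of Theorem \ref{main} is due to Noot \cite{No}. Moonen \cite{Mo} introduced cascades and treated the PEL case, and Hong \cite{Ho} obtained results for two slopes. Canonical lifts are also studied in \cite{Va}, in \cite{KZ} at parahoric level, and in \cite{BST} for exceptional Shimura varieties. For general integral canonical models, Madapusi and Youcis \cite{MY} show that $\widehat U_x$ is a tower of formal $p$-divisible groups and, under a hypothesis which holds here, that its origin is CM. Their method applies much more widely than ours, but it rests on prismatic cohomology and the stacks of apertures.

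The closest work is \cite{SZ}, and we keep several of its ideas. These are to test statements on $W$-points, to parametrize those points by an opposite unipotent group, to compute Baer sums on filtrations and use the operation $y_1-y_2+y_3$, to detect $\tilde x$ by Frobenius, and to let the Newton cocharacter act on $\widehat U_x$. The differences are as follows.

The proof of (3) in \cite{SZ} is an induction through the cascade. It shows that the fibres are cosets of $p$-divisible groups, using the openness of the $\mu$-ordinary locus \cite{Wo} and Chai's theory of central leaves \cite{Ch}, and then finds a torsion point in each fibre over a torsion point. We replace all of this by one computation with a finite $W$-algebra (Proposition \ref{fibre}), which does not use the group laws. We prove Wortmann's normal form \cite{Wo} by counting roots, in the spirit of \cite{Ko}, without the results on affine Deligne--Lusztig sets of \cite{CKV}. For (2), we need neither Fontaine--Laffaille modules nor a descent of crystals with connection. For (1), we do not need Kisin's generalization of Tate's theorem \cite{Ki2}. Instead, as in \cite{BST} and \cite{MY}, the CM property comes from lifting Frobenius.

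The lift of Frobenius used for (3) is not itself new. See \cite{Mo} and \cite{He} for the PEL case, and \cite{MY}, \cite{Na} and \cite{Pa} for constructions with apertures. We construct it directly.

\subsection{Outline of the proof}
Grothendieck--Messing theory identifies $\widehat U_x(W)$ with $p\fn$, where $\fn$ is a module of strictly triangular matrices of rank $d=\dim_W\widehat U_x$. The three assertions correspond to three observations about $\fn$.
\begin{enumerate}
\item Only the zero element of $\fn$ commutes with the slope grading.
\item $\fn$ is closed under $(\xi_1,\xi_2,\xi_3)\mapsto\xi_1-\xi_2+\xi_3$.
\item $\fn$ is contracted by the Newton cocharacter.
\end{enumerate}
The contraction in (3) is induced by an endomorphism of $\widehat U_x=\Spf W[[t_1,\dots,t_d]]$ which divides by a lift of the kernel of the $q$-Frobenius. Its fibre over $\tilde x$ is cut out by $d$ equations and reduces to $k[[t_1,\dots,t_d]]/(t_1^q,\dots,t_d^q)$, so it is flat. The fibre parametrizes isogenies from the canonical lift, so it is reduced and its points are CM. A function vanishing at all CM points therefore lies in $(p,t_1^q,\dots,t_d^q)$ for arbitrarily large $q$, and density follows.

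\subsection{Organization of the paper}
Section \ref{sec:crys} proves the normal form. Section \ref{sec:def} recalls the deformation theory that we use and computes the $W$-points. Sections \ref{sec:casc} and \ref{sec:frob} prove the local forms of (2) and (3). Section \ref{sec:shim} states Kisin's results and deduces Theorem \ref{main}. No result of \cite{SZ} is assumed.

\section{$F$-crystals with $G$-structure}\label{sec:crys}

In this section we show that a $\mu$-ordinary $F$-crystal with $G$-structure is isomorphic to a standard one.

\subsection{}\label{notation}
Let $\Lambda$ be a finite free $\Z_p$-module. Let $G\subset\GL(\Lambda)$ be a connected reductive group over $\Z_p$ which is the stabilizer of a family of tensors $s_\alpha$. Put $D=\Lambda\otimes W$, and write $\sigma$ for the Frobenius of $W$ and of $D$. Fix a maximal torus and a Borel subgroup $T\subset B$ over $\Z_p$. Let $\mu$ be a dominant cocharacter of $T_W$ whose weights on $D$ lie in $\{0,1\}$, and let $D=D^1\oplus D^0$ be its weight decomposition.

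Let $\nu$ be the average of the $\sigma$-orbit of $\mu$. The letter $n$ will always denote a positive multiple of the order of $\sigma$ on $X_*(T)$. We set
\[
\varphi_0=\sigma\circ\mu(p),\qquad \gamma_n=(n\nu)(p),\qquad\text{so that}\qquad \varphi_0^n=\gamma_n\sigma^n .
\]
Let $1\ge\lambda_1>\dots>\lambda_r\ge0$ be the weights of $\nu$ on $D$. The weight decomposition $D=\bigoplus_a D_a$ is the slope decomposition of $(D,\varphi_0)$, and it is compatible with $D=D^1\oplus D^0$. We call an endomorphism \emph{strictly triangular} if it maps each $D_a$ into $\bigoplus_{c>a}D_c$.

Let $P=MU$ be the parabolic subgroup in which $M$ is the centralizer of $\nu$, and $\fu=\Lie U_W$ is the sum of the root spaces with $\langle\beta,\nu\rangle<0$. These groups are defined over $\Z_p$. Let
\[
\fn=\Lie G_W\cap\Hom(D^1,D^0)
\]
be the part of $\Lie G_W$ of $\mu$-weight $-1$, and let $d$ be its rank. The corresponding unipotent subgroup is $N=1+\fn$, because $\End(D)$ has no $\mu$-weight below $-1$. It is opposite to the parabolic subgroup $Q\subset G_W$ stabilizing $D^1$.

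All the $\sigma^m(\mu)$ are dominant. So for a fixed root $\beta$, the numbers $\langle\beta,\sigma^m(\mu)\rangle$ are all $\ge0$ or all $\le0$, and their average is $\langle\beta,\nu\rangle$. Hence
\begin{equation}\label{roots}
\mu\text{ is central in }M,\qquad \fn\subset\fu,\qquad \mu\text{ has weights in }\{0,-1\}\text{ on }\fu .
\end{equation}
In particular, the elements of $\fn$ are strictly triangular.

\begin{lemma}\label{contract}
Let $\Omega\supset k$ be a perfect field and $u\in U(W(\Omega))$. Then $\varphi_0u$ and $u\varphi_0$ are conjugate to $\varphi_0$ under $U(W(\Omega))$.
\end{lemma}

\begin{proof}
Put $\theta(h)=\varphi_0^{-1}h\varphi_0=\mu(p)^{-1}\sigma^{-1}(h)\mu(p)$. By \eqref{roots}, $\theta$ preserves $U(W(\Omega))$. We have $\theta^n(h)=\gamma_n^{-1}\sigma^{-n}(h)\gamma_n$, and this conjugation multiplies every root coordinate of $U$ by a positive power of $p$. So $\theta^m(u)\to1$, and the product $v=\cdots\theta^2(u)\theta(u)u$ converges. Since $v=\theta(v)u$, we get $v(\varphi_0u)v^{-1}=\varphi_0\theta(v)uv^{-1}=\varphi_0$. Finally, $u\varphi_0=u(\varphi_0u)u^{-1}$.
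\end{proof}

\subsection{}
For $b\in G(L)$, the Newton cocharacter of $\varphi=b\sigma$ is the fractional cocharacter of $G_L$ which defines the slope decomposition of $(D[1/p],\varphi)$.

\begin{definition}\label{ord}
The operator $\varphi$ is \emph{$\mu$-ordinary} if it lies in $G(W)\varphi_0G(W)$ and its Newton cocharacter is $G(L)$-conjugate to $\nu$.
\end{definition}

\begin{prop}[Wortmann]\label{normal}
Every $\mu$-ordinary $\varphi$ is conjugate to $\varphi_0$ under $G(W)$.
\end{prop}

\begin{proof}
We have $G(L)=G(W)P(L)$. After conjugating by $G(W)$, we may therefore assume that the Newton cocharacter of $\varphi=b\sigma$ is $h\nu h^{-1}$ with $h\in P(L)$. Then $h^{-1}\varphi h$ commutes with $\nu$, as does $\sigma$. So $h^{-1}b\sigma(h)\in M(L)$, and $b\in P(L)$. Let $\chi$ be the determinant of the action of $P$ on $\Lie U$, a character defined over $\Z_p$. The valuation of $\chi(b)$ is the sum of the slopes of the isocrystal $\fu[1/p]$, so by \eqref{roots}
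\begin{equation}\label{det}
v_p(\chi(b))=\langle\chi,\nu\rangle=\langle\chi,\mu\rangle=-d .
\end{equation}

The lattice $\varphi^{-1}(pD)$ is a translate of $\varphi_0^{-1}(pD)=D^1+pD$ by an element of $G(W)$. Such a translate depends only on the image of that element in $G(k)/Q(k)$. By the Bruhat decomposition, it equals $zw(D^1+pD)$ with $z\in P(W)$ and $w$ in the Weyl group. Replace $\varphi$ by $z^{-1}\varphi z$, which preserves both $b\in P(L)$ and \eqref{det}. Now $\varphi^{-1}(D)=\mu'(p)^{-1}D$, where $\mu'=w(\mu)$. Hence
\[
\varphi=g\circ\sigma\circ\mu'(p)\qquad\text{with}\qquad g\in P(L)\cap\GL(D)=P(W),
\]
and \eqref{det} gives $\langle\chi,\mu'\rangle=-d$. But $\mu'$ pairs to $-1$ with exactly $d$ roots, and non-negatively with the others. So all of these $d$ roots occur in $\fu$, and in particular they are negative. Thus $\mu'$ is dominant, and $\mu'=\mu$.

We have shown that $\varphi=g\varphi_0$, which is conjugate to $\varphi_0g$. For $m\in M(W)$, \eqref{roots} gives $m(\varphi_0g)m^{-1}=\varphi_0\,\sigma^{-1}(m)gm^{-1}$. By Lang's theorem for $M(W)$, we can choose $m$ with $\sigma^{-1}(m)gm^{-1}\in U(W)$. Now apply Lemma \ref{contract}.
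\end{proof}

\section{Deformation theory}\label{sec:def}

In this section we show that the deformations with $G$-structure form a linear subspace in the coordinates of Grothendieck and Messing.

\subsection{}
All our formal schemes have the form $S=\Spf A$, where $A$ is a complete Noetherian local $W$-algebra with residue field $k$. We identify $p$-divisible groups over $\Spf A$ and over $\Spec A$ \cite[2.4.4]{dJ}. We call $S$ \emph{smooth} of dimension $e$ if $A\cong W[[t_1,\dots,t_e]]$, and we write $T_S$ for the tangent space of its special fibre. A morphism of smooth formal schemes which is injective on tangent spaces is a closed immersion. One which is surjective on tangent spaces is a projection in suitable coordinates, and we call it smooth.

\begin{lemma}\label{test}
Let $f:S\to Y$ be a morphism with $S$ smooth, and let $Z\subset Y$ be closed. If $f(S(W))\subset Z(W)$, then $f$ factors through $Z$.
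\end{lemma}

\begin{proof}
An element of $W[[t_1,\dots,t_e]]$ which vanishes on $(pW)^e$ is zero.
\end{proof}

For a $p$-divisible group $\sK$ over $k$, let $\D(\sK)$ be its contravariant Dieudonn\'e module. Let $\Def(\sK)$ be its deformation space, which is smooth \cite[4.8]{Il}. We use two classical facts.

\smallskip\noindent\emph{Rigidity} (\cite[1.1.3]{Ka}, \cite[2.9]{RZ}). Given two $p$-divisible groups over $S$, a homomorphism between their closed fibres has at most one lift, and the locus where it lifts is a closed formal subscheme of $S$. A lift of a closed immersion is a closed immersion with $p$-divisible cokernel, and a lift of a short exact sequence is exact.

\smallskip\noindent\emph{Grothendieck--Messing theory} (\cite[V.1.6]{Me}; here $p>2$ is used). Deformations of $\sK$ over $W$ or $W/p^m$ correspond to lifts of the Hodge filtration to a direct summand of $\D(\sK)$ or $\D(\sK)/p^m$. A homomorphism lifts if and only if it respects these summands.

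\smallskip
Suppose that we are given a splitting $\D(\sK)=\D^1\oplus\D^0$ in which $\D^1$ lifts the Hodge filtration. Put $\fh=\Hom(\D^1,\D^0)\subset\End(\D(\sK))$. The lifts of the filtration are the graphs $(1+\xi)\D^1$, so
\[
\Def(\sK)(W)=p\fh,\qquad \Def(\sK)(W/p^m)=p\fh/p^m\fh .
\]
The tangent space is $\fh/p\fh$. Its usual simply transitive action on the lifts of a point from $W/p^m$ to $W/p^{m+1}$ is $\xi\mapsto\xi+p^mv$. Write $\sK_\xi$ for the deformation given by $\xi\in p\fh$. If $f:\sK\to\sK'$ is a homomorphism and $\D(f)$ respects the splittings, then
\begin{equation}\label{lift}
f\text{ lifts to }\sK_\xi\to\sK'_{\xi'}\quad\Longleftrightarrow\quad \D(f)\,\xi'=\xi\,\D(f).
\end{equation}

\begin{definition}
Let $\fa\subset\fh$ be a direct summand. A closed formal subscheme $S\subset\Def(\sK)$ is \emph{linear, with module $\fa$}, if it is smooth, $S(W)=p\fa$, and $T_S=\fa/p\fa$.
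\end{definition}

\begin{lemma}\label{linear}
\begin{enumerate}
\item Let $S\subset\Def(\sK)$ be closed and smooth of dimension $e$. If $S(W)\subset p\fa$ for a direct summand $\fa$ of rank $e$, then $S$ is linear with module $\fa$.
\item Let $S$ be linear with module $\fa$. Let $f:S\to\Def(\sK')$ be given on $W$-points by a linear map $\tau:\fa\to\fh'$ whose image is a direct summand. Then $f$ is a smooth map onto a linear subscheme with module $\tau(\fa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi\in S(W)$, $v\in T_S$ and $m\ge1$. By smoothness, $S(W)$ contains a point congruent to $\xi+p^mv$ modulo $p^{m+1}$. Taking $m=1$ gives $T_S\subset\fa/p\fa$, and equality holds by dimension. Taking $m=1,2,\dots$ in turn, we see that any $\eta\in p\fa$ is congruent modulo each $p^m$ to a point of $S(W)$. As $S$ is closed, $\eta\in S(W)$.

(2) Looking at $W/p^2$-points shows that the tangent map of $f$ is $\tau$ modulo $p$. Its rank is that of $\tau(\fa)$, since $\tau(\fa)$ is a direct summand. Choose a smooth closed $S_0\subset S$ whose tangent space is complementary to the kernel of this map. Then $f|_{S_0}$ is a closed immersion, and by (1) its image $S'$ is linear with module $\tau(\fa)$. By Lemma \ref{test}, $f$ factors through $S'$. The map $S\to S'$ has a section, so it is smooth.
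\end{proof}

\subsection{}\label{faltings}
Let $\sG$ be the $p$-divisible group over $k$ with Dieudonn\'e module $(D,\varphi_0)$. Its Hodge filtration is the kernel of $\varphi_0$ on $D/pD$, namely $D^1/pD^1$. We use the splitting $D=D^1\oplus D^0$, and write $\sG^{\can}$ for the lift with $\xi=0$.

Let $R=W[[t_1,\dots,t_d]]$ be the completion of $N$ at the identity, and let $u\in N(R)$ be the tautological point. Extend $\sigma$ to an endomorphism $\phi$ of $R$ by $t_l\mapsto t_l^p$. The construction of Faltings (\cite[\S7]{Fa}, \cite[\S1.5]{Ki1}) gives a deformation $\sH$ of $\sG$ over $R$ with the following properties.
\begin{enumerate}
\item[(F1)] The classifying map $\Spf R\to\Def(\sG)$ is a closed immersion. We denote its image by $\Def_G$.
\item[(F2)] $\D(\sH)(R)=D\otimes R$, compatibly with $\D(\sG)=D$ at $t=0$. The Hodge filtration is $D^1\otimes R$, and the Frobenius is $u\circ(\varphi_0\otimes\phi)$.
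\item[(F3)] The tensors $s_\alpha\otimes1$ are horizontal.
\end{enumerate}
By (F2), the point $t=0$ corresponds to $\sG^{\can}$.

\begin{prop}\label{points}
$\Def_G$ is linear with module $\fn$.
\end{prop}

\begin{proof}
Let $y\in\Def_G(W)$. By (F2), $\D(\sH_y)(W)=D$ with Hodge filtration $D^1$. The crystalline identification of this module with $\D(\sG)=D$ is parallel transport from $y$ to $0$. It is an automorphism $g$ of $D$ with $g\equiv1\pmod p$, and $g\in G(W)$ by (F3). So $g$ lies in the open cell $NQ$, and $gD^1=(1+\xi)D^1$ with $\xi\in p\fn$. Thus $\Def_G(W)\subset p\fn$, and Lemma \ref{linear}(1) applies.
\end{proof}

\section{Cascades}\label{sec:casc}

In this section we recall the ambient cascade and prove that $\Def_G$ is a shifted subcascade of it.

\subsection{}
We write $\Ext$ for the group of extensions of $p$-divisible groups equipped with a splitting over $k$. By rigidity, such an extension is determined by the underlying deformation of the product. In the next lemma, $\sK'$ and $\sK''$ are $p$-divisible groups over $k$ with split Dieudonn\'e modules.

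\begin{lemma}\label{baer}
The elements of $\Ext(\sK''_{\xi''},\sK'_{\xi'})$ over $W$ are the deformations of $\sK'\times\sK''$ whose coordinate has the form
\[
\xi=\begin{pmatrix}\xi'&0\\ \eta&\xi''\end{pmatrix},\qquad \eta:\D(\sK')\to\D(\sK''),
\]
and the Baer sum adds the blocks $\eta$.
\end{lemma}

\begin{proof}
A deformation is such an extension exactly when the inclusion of $\sK'$ and the projection to $\sK''$ both lift. By \eqref{lift}, this means that $\xi$ has the stated form. Again by \eqref{lift}, pushing out along $f'$ and pulling back along $f''$ replaces $\eta$ by $\D(f'')\,\eta\,\D(f')$, provided these maps respect the splittings. For the Baer sum we start from $\eta_1\oplus\eta_2$, the map $\D(f')$ is the diagonal, and $\D(f'')$ is addition. The result is $\eta_1+\eta_2$.
\end{proof}

The decomposition $D=\bigoplus D_a$ gives $\sG=\prod\sG_a$ and $\sG^{\can}=\prod\sG_a^{\can}$. For $i\le j$ put $\sG_{(i,j)}=\sG_i\times\dots\times\sG_j$. Let $\Gamma_{(i,j)}\subset\Def(\sG_{(i,j)})$ be the functor of deformations to which the filtration
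\[
0\subset\sG_{(i,i)}\subset\sG_{(i,i+1)}\subset\dots\subset\sG_{(i,j)}
\]
lifts, with the deformations $\sG_i^{\can},\dots,\sG_j^{\can}$ as graded pieces. By rigidity, applied one step at a time, the lifted filtration is unique and $\Gamma_{(i,j)}$ is a closed formal subscheme. For $i<j$, passing to a quotient or to a subgroup gives maps
\begin{equation}\label{maps}
\Gamma_{(i,j)}\longrightarrow\Gamma_{(i+1,j)},\qquad \Gamma_{(i,j)}\longrightarrow\Gamma_{(i,j-1)} .
\end{equation}
Each of them is a relative commutative formal group under Baer sum. Their fibres over a deformation $\sK$ are $\Ext(\sK,\sG_i^{\can})$ and $\Ext(\sG_j^{\can},\sK)$ respectively.

By Lemma \ref{baer} and induction, $\Gamma_{(i,j)}(W)$ consists of the points with strictly triangular coordinate. Moreover, the map $\Gamma_{(1,r)}\to\Gamma_{(i,j)}$ is given on $W$-points by the truncation
\[
\tau_{(i,j)}(\xi)=\pr\circ\xi\circ\pr,
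\]
where $\pr$ is the projector of $D$ onto $D_i\oplus\dots\oplus D_j$.

\begin{remark}
The system $\Gamma$ is a \emph{cascade} in the sense of \cite[\S2.2]{Mo}. That is, the two group laws make $\Gamma_{(i,j)}$ a biextension of $(\Gamma_{(i,j-1)},\Gamma_{(i+1,j)})$ by $\Ext(\sG_j^{\can},\sG_i^{\can})$ over $\Gamma_{(i+1,j-1)}$, where the last space is read as $\Spf W$ if $j=i+1$. This is a general property of filtered $p$-divisible groups which does not involve $G$; compare \cite[\S2.3.6]{Mo}.

It can also be seen from the matrices. The space $\Gamma_{(i,j)}$ is smooth, because along a square-zero thickening the Hodge filtration has a lift inducing prescribed lifts on the graded pieces. Its $W/p^2$-points show that its tangent space consists of the strictly triangular matrices, so the maps \eqref{maps} are smooth. The torsor axiom then asserts that a map of smooth formal schemes is an isomorphism, which is clear on tangent spaces. The other axioms are equalities of morphisms with smooth source, and they hold on $W$-points by Lemma \ref{baer}.
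\end{remark}

\begin{definition}[{\cite[\S5]{SZ}}]
Let $\Delta\subset\Gamma_{(1,r)}$ be a formal subscheme, with images $\Delta_{(i,j)}\subset\Gamma_{(i,j)}$. It is a \emph{shifted subcascade} if it contains the zero section $\sG^{\can}$, and each of the maps $\Delta_{(i,j)}\to\Delta_{(i+1,j)}$ and $\Delta_{(i,j)}\to\Delta_{(i,j-1)}$ has the following two properties. Its fibre over $0$ is a subgroup of the corresponding fibre of \eqref{maps}. Its fibre over any $\Ok_K$-point is a coset of a subgroup of the corresponding fibre of \eqref{maps}.
\end{definition}

\subsection{}
To apply Lemma \ref{linear}(2), we need the following observation.

\begin{lemma}\label{summand}
$\tau_{(i,j)}(\fn)$ is a direct summand of $\End(D)$.
\end{lemma}

\begin{proof}
Let $e$ generate a root space in $\fn$, and put $\bar e=\tau_{(i,j)}(e)$. Choose $f$ in the opposite root space with $[[e,f],e]=2e$. Since $e^2=0$, this says $efe=e$. On each $D_a$, the map $\bar e$ is either $e$ or $0$, and $fe$ preserves $D_a$. Hence $\bar ef\bar e=\bar e$. So if $\bar e$ is divisible by $p$, then it is divisible by every power of $p$, and vanishes. The nonzero $\bar e$ are therefore primitive vectors. They lie in distinct weight spaces for $T$, so they span a direct summand.
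\end{proof}

\begin{thm}\label{cascade}
$\Def_G$ is contained in $\Gamma_{(1,r)}$ and is a shifted subcascade.
\end{thm}

\begin{proof}
The elements of $\Def_G(W)=p\fn$ are strictly triangular, so $\Def_G\subset\Gamma_{(1,r)}$ by Lemma \ref{test}. It contains $0$. By Lemmas \ref{linear}(2) and \ref{summand}, its image $\Delta_{(i,j)}$ is linear with module $\tau_{(i,j)}(\fn)$.

Let $S\to S'$ be either $\Delta_{(i,j)}\to\Delta_{(i+1,j)}$ or $\Delta_{(i,j)}\to\Delta_{(i,j-1)}$. This map is surjective on tangent spaces, hence smooth. Use the corresponding group law to define
\[
S\times_{S'}S\times_{S'}S\longrightarrow\Gamma_{(i,j)},\qquad (y_1,y_2,y_3)\longmapsto y_1-y_2+y_3 .
\]
By Lemma \ref{baer}, this morphism sends a $W$-point $(\xi_1,\xi_2,\xi_3)$ to the matrix $\xi_1-\xi_2+\xi_3$, which lies in $S(W)$. Its source is smooth, so by Lemma \ref{test} it factors through $S$.

Now let $s\in S'(\Ok_K)$. By smoothness, the fibre $S_s$ has an $\Ok_K$-point $y$, and for $s=0$ we take $y=0$. The translate $S_s-y$ contains $0$. It is closed under subtraction, because $(y_1-y)-(y_2-y)=(y_1-y_2+y)-y$. So it is a formal subgroup, as required.
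\end{proof}

\section{Lifting Frobenius}\label{sec:frob}

Call a point $y\in\Def_G(\Ok_K)$ \emph{quasi-canonical} if multiplication by some power of $p$ on $\sG$ lifts to an isogeny $\sG^{\can}_{\Ok_K}\to\sH_y$. In this section we prove that these points are dense. From \S\ref{sec:casc} we use only the inclusion $\Def_G\subset\Gamma_{(1,r)}$, which gives a filtration $0=\sH_0\subset\sH_1\subset\dots\subset\sH_r=\sH$ with graded pieces $\sG_a^{\can}$.

\subsection{}
Fix $n$ as in \S\ref{notation} and put $q=p^n$. We view $\gamma_n$ as the isogeny of $\sG$, or of $\sG^{\can}$, which is multiplication by $p^{n\lambda_a}$ on the $a$-th factor. Define subsheaves of $\sH$ by
\[
C_a=\sum_{c\le a}\sH_c[p^{n\lambda_c}],\qquad C=C_r\subset\sH[p^n].
\]
The map $C_a\to\sG_a^{\can}$ has image $\sG_a^{\can}[p^{n\lambda_a}]$. Its kernel is $C_{a-1}+\sH_{a-1}[p^{n\lambda_a}]$, which equals $C_{a-1}$ because the slopes decrease. By induction, $C$ is a finite flat group scheme over $R$. Its closed fibre is $\ker\gamma_n$. Thus $\sH/C$ is a deformation of $\sG$, in such a way that $\sH\to\sH/C$ lifts $\gamma_n$.

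Let $\Phi_n:\Def_G\to\Def(\sG)$ classify $\sH/C$. By \eqref{lift}, it acts on $W$-points by $\xi\mapsto\gamma_n^{-1}\xi\gamma_n$. This multiplies each root space of $\fn$ by a positive power of $p$. So by Lemma \ref{test} and Proposition \ref{points}, $\Phi_n$ maps $\Def_G$ to itself. Its fibre over $0$ is therefore $\Spf A_n$, where
\[
A_n=R/(f_1,\dots,f_d),\qquad f_l=\Phi_n^*(t_l).
\]

\begin{lemma}\label{frob}
Over $R/p$, the subgroup $C$ is the kernel of the relative Frobenius $F^n:\sH\to\sH^{(q)}$.
\end{lemma}

\begin{proof}
Both subgroups are finite and flat over the domain $R/p$. So it suffices to compare them over the perfect closure $\Omega$ of its fraction field. The Frobenius lift $\phi$ determines a Frobenius-equivariant map $R\to W(\Omega)$ lifting $R\to\Omega$. By (F2), the Dieudonn\'e module of $\sH_\Omega$ is then $D\otimes W(\Omega)$ with Frobenius $u\varphi_0$. As $N\subset U$, Lemma \ref{contract} gives an isomorphism $\sH_\Omega\cong\sG_\Omega$.

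This isomorphism carries $\sH_a$ to $\sG_{(1,a)}$, since each is the part of slopes $\ge\lambda_a$. So it carries $C$ to $\ker\gamma_n$. Finally, $\ker\gamma_n=\ker F^n$ on $\sG$, because $\gamma_nD=\varphi_0^nD$.
\end{proof}

\begin{prop}\label{fibre}
\begin{enumerate}
\item $A_n/p=k[[t_1,\dots,t_d]]/(t_1^q,\dots,t_d^q)$.
\item $A_n$ is finite and free over $W$.
\item Every $\Ok_K$-point of $\Spf A_n$ is quasi-canonical.
\item $A_n[1/p]$ is reduced.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{frob}, $\Phi_n$ modulo $p$ classifies $\sH^{(q)}$, for a suitable identification $\sG^{(q)}\cong\sG$. Let $\sH'$ be obtained from $\sH_{R/p}$ by applying $\sigma^n$ to the coefficient field $k$. Then $\sH^{(q)}$ is the pullback of $\sH'$ along the $k$-linear map $t_l\mapsto t_l^q$. By (F1), the classifying map of $\sH'$ is a closed immersion. So, modulo $p$, the fibre of $\Phi_n$ over the origin equals that of $t_l\mapsto t_l^q$.

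(2) By (1), the $d+1$ elements $f_1,\dots,f_d,p$ are a system of parameters of the regular local ring $R$. They therefore form a regular sequence, and $A_n$ has no $p$-torsion. It is finite over $W$ by (1) and completeness.

(3) Over $A_n$ we have an isogeny $\sH\to\sH/C=\sG^{\can}$ lifting $\gamma_n$. Its kernel is killed by $p^n$, so $p^n\gamma_n^{-1}$ lifts to an isogeny $\sG^{\can}\to\sH$. Precomposing with the endomorphism $\gamma_n$ of $\sG^{\can}$ gives an isogeny
\[
\rho:\sG^{\can}_{A_n}\longrightarrow\sH_{A_n}\qquad\text{lifting }p^n .
\]

(4) Suppose not. Then for some finite $K/L$ there is a $W$-algebra map $z_1:A_n\to K[\varepsilon]$, with $\varepsilon^2=0$, whose image is not contained in $K$. After rescaling $\varepsilon$, we may assume that $z_1$ takes values in $\Ok_K[\varepsilon]$. Let $z_2\neq z_1$ be its composite with $\varepsilon\mapsto0$.

The kernels of $z_1^*\rho$ and $z_2^*\rho$ are finite flat subgroups of $\sG^{\can}[p^{2n}]$ over $\Ok_K[\varepsilon]$, and they agree modulo $\varepsilon$. Over $K[\varepsilon]$ all three groups are \'etale, so the two kernels are open and closed, and hence agree. By flatness they agree over $\Ok_K[\varepsilon]$. We obtain an isomorphism $z_1^*\sH\cong z_2^*\sH$ compatible with $\rho$, which is therefore the identity on the closed fibre. By (F1), $z_1=z_2$, a contradiction.
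\end{proof}

\begin{thm}\label{dense}
If $g\in R$ vanishes at every quasi-canonical point, then $g=0$.
\end{thm}

\begin{proof}
If $g\ne0$, we may divide by a power of $p$ and assume that $g\notin pR$. By parts (2) and (4) of Proposition \ref{fibre}, $A_n$ embeds in a finite product of rings $\Ok_K$. By part (3), $g$ maps to zero in $A_n$. By part (1), $g\in(p,t_1^q,\dots,t_d^q)$. Since $q$ can be arbitrarily large, $g\in pR$, a contradiction.
\end{proof}

\begin{remark}
The points of $\Spf A_n$ are torsion points of the cascade, so torsion points are dense too. Indeed, over $A_n$ multiplication by $p^n$ lifts both to $\sG^{\can}\to\sH$ and to $\sH\to\sG^{\can}$. By rigidity these lifts respect the filtrations. They induce maps $\sG_j^{\can}\to\sH_j/\sH_{i-1}$ and $\sH_j/\sH_{i-1}\to\sG_i^{\can}$ lifting $p^n$ times the splittings over $k$. Hence $p^n$ kills $\sH_j/\sH_{i-1}$ for both group laws in \eqref{maps}.
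\end{remark}

\section{Applications to Shimura varieties}\label{sec:shim}

\subsection{}
We return to the setting of Theorem \ref{main}. As in \cite[\S1.3]{Ki2}, the reductive model of $G$ is the stabilizer of tensors $s_\alpha$ on a lattice $V_{\Z_{(p)}}\subset V$. These define Betti, de Rham and $\ell$-adic tensors on the cohomology of $\cA$, and the Betti tensors are Hodge classes. We take $\Lambda=V_{\Z_p}^\vee$, and let $\mu$ be the dominant conjugate of the inverse of the Hodge cocharacter.

We use the following facts from Kisin's construction of $\sS$; see \cite[\S\S1.5, 2.2, 2.3]{Ki1} and \cite[\S\S1.1, 1.3, 2.1]{Ki2}. They hold at every point $x\in\sS(k)$, whether or not it is $\mu$-ordinary. Put $\sG_x=\cA_x[p^\infty]$.
\begin{enumerate}
\item[(K1)] $\D(\sG_x)$ carries Frobenius-invariant tensors $s_{\alpha,0,x}$. There is an isomorphism $\Lambda\otimes W\cong\D(\sG_x)$ taking $s_\alpha$ to $s_{\alpha,0,x}$, under which the Frobenius $\varphi$ lies in $G(W)\varphi_0G(W)$. For $y\in\widehat U_x(W)$, the identification $\D(\sG_x)=H^1_{\mathrm{dR}}(\cA_y/W)$ takes the $s_{\alpha,0,x}$ to the de Rham tensors.
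\item[(K2)] The group $\cA[p^\infty]$ identifies $\widehat U_x$ with Faltings' subspace of $\Def(\sG_x)$, formed from any $G$-valued cocharacter lifting the Hodge filtration.
\item[(K3)] The Frobenius endomorphism $\pi$ of $\cA_x$, relative to a sufficiently large finite field of definition $\F_{p^s}$ of $x$, is a $G$-automorphism.
\end{enumerate}

The point $x$ is \emph{$\mu$-ordinary} if $\varphi$ is $\mu$-ordinary in the sense of Definition \ref{ord}. Assume this from now on. By Proposition \ref{normal}, we can choose the isomorphism in (K1) so that $\varphi=\varphi_0$. Then $\sG_x=\sG$, and $\widehat U_x=\Def_G$ by (K2). Let $\tilde x\in\widehat U_x(W)$ be the point $\xi=0$.

By the theorem of Serre and Tate \cite[1.2.1]{Ka} and formal GAGA, an endomorphism of $\cA_x$ lifts to a homomorphism between two abelian schemes over $\Ok_K$ deforming $\cA_x$ if and only if it lifts on $p$-divisible groups. In particular, a quasi-isogeny of $\cA_x$ lifts to the point $\xi\in p\fn$ if and only if it preserves $(1+\xi)D^1[1/p]$.

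\subsection*{The Serre--Tate canonical lift}

\begin{proof}[Proof of Theorem \ref{main}(1)]
A $G$-automorphism acts on $D[1/p]$ by an element of $G(L)$ which commutes with $\varphi_0$. This element preserves the slope decomposition, so it lies in $M(L)$. By \eqref{roots} it preserves $D^1[1/p]$. Hence every $G$-automorphism lifts to $\cA_{\tilde x}$.

The eigenvalues of $\pi$ on $D_a[1/p]$ have valuation $s\lambda_a$. These valuations are distinct, so the projectors onto the $D_a[1/p]$ are polynomials in $\pi$. Suppose that $\pi$ lifts to the point $\xi\in p\fn$. Then these projectors preserve the graph of $\xi$, so they commute with $\xi$. As $\xi$ is strictly triangular, $\xi=0$. By (K3), this proves uniqueness.

It remains to show that $\tilde x$ is CM. Choose an embedding $L\hookrightarrow\C$ over $E$. Let $\MT$ be the Mumford--Tate group of $H=H^1(\cA_{\tilde x}(\C),\Q)$, and identify $H\otimes\C$ with $D\otimes_W\C$. The group $\MT$ fixes the Betti tensors, so $\MT_\C\subset G_\C$ by (K1). It commutes with the lift of $\pi$, hence with the projectors above, so $\MT_\C\subset M_\C$. By \eqref{roots}, it preserves $D^1\otimes\C=H^{1,0}$. Thus $\Lie\MT$ consists of endomorphisms of the Hodge structure $H$, and these commute with $\MT$. So the connected group $\MT$ is commutative, which means that $\tilde x$ is a CM point.
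\end{proof}

\subsection*{Shifted subcascades and density of CM lifts}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Since $\widehat U_x=\Def_G$, part (2) is Theorem \ref{cascade}. If $y\in\widehat U_x(\Ok_K)$ is quasi-canonical, then multiplication by a power of $p$ on $\cA_x$ lifts to an isogeny $\cA_{\tilde x}\otimes\Ok_K\to\cA_y$. By part (1), $y$ is therefore a CM point. Part (3) now follows from Theorem \ref{dense}.
\end{proof}

\begin{thebibliography}{CKV}

\bibitem[BST]{BST} B. Bakker, A. N. Shankar and J. Tsimerman, \emph{Integral canonical models of exceptional Shimura varieties}, arXiv:2405.12392.

\bibitem[Ch]{Ch} C.-L. Chai, \emph{Canonical coordinates on leaves of $p$-divisible groups: the two-slope case}, preprint.

\bibitem[CKV]{CKV} M. Chen, M. Kisin and E. Viehmann, \emph{Connected components of affine Deligne--Lusztig varieties in mixed characteristic}, Compos. Math. \textbf{151} (2015).

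\bibitem[dJ]{dJ} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995).

\bibitem[Fa]{Fa} G. Faltings, \emph{Integral crystalline cohomology over very ramified valuation rings}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[He]{He} V. Hernandez, \emph{La filtration canonique des $\mathcal{O}$-modules $p$-divisibles}, Math. Ann. (2019).

\bibitem[Ho]{Ho} S. Hong, \emph{On the Hodge--Newton filtration for $p$-divisible groups of Hodge type}, arXiv:1606.06398.

\bibitem[Il]{Il} L. Illusie, \emph{D\'eformations de groupes de Barsotti--Tate (d'apr\`es A. Grothendieck)}, Ast\'erisque \textbf{127} (1985).

\bibitem[Ka]{Ka} N. Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[Ki1]{Ki1} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010).

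\bibitem[Ki2]{Ki2} M. Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[KZ]{KZ} M. Kisin and R. Zhou, \emph{Independence of $\ell$ for Frobenius conjugacy classes attached to abelian varieties}, arXiv:2103.09945.

\bibitem[Ko]{Ko} R. Kottwitz, \emph{On the Hodge--Newton decomposition for split groups}, Int. Math. Res. Not. (2003).

\bibitem[MY]{MY} K. Madapusi and A. Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. \textbf{264}, Springer, 1972.

\bibitem[Mo]{Mo} B. Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004).

\bibitem[Na]{Na} A. Nath, \emph{Canonical subgroups and perfectoid Shimura varieties}, arXiv:2612.42188.

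\bibitem[No]{No} R. Noot, \emph{Models of Shimura varieties in mixed characteristic}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[Pa]{Pa} A. Partofard, \emph{Perfectoidness of proper Shimura varieties with limpid integral models}, arXiv:2609.33808.

\bibitem[RZ]{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton University Press, 1996.

\bibitem[SZ]{SZ} A. N. Shankar and R. Zhou, \emph{Serre--Tate theory for Shimura varieties of Hodge type}, Math. Z. \textbf{297} (2021); arXiv:1612.06456.

\bibitem[Va]{Va} A. Vasiu, \emph{Points of integral canonical models of Shimura varieties of preabelian type, $p$-divisible groups, and applications. First part}, arXiv:math/0104152.

\bibitem[Wo]{Wo} D. Wortmann, \emph{The $\mu$-ordinary locus for Shimura varieties of Hodge type}, arXiv:1310.6444.

\end{thebibliography}

\end{document}
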